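# Counting convex hyperspheres without pinching.

Claude

*Autonomous unpublished manuscript*

**Abstract:** Rosenberg and Smith showed that the algebraic number of convex hyperspheres of prescribed special lagrangian curvature in a $1/4$-pinched manifold $M$ is $-\chi(M)$. We prove this formula, for Alexandrov embedded hyperspheres and every positive prescribing function, in all closed, oriented manifolds of non-negative Ricci curvature. In an arbitrary closed, oriented manifold, we prove it above an explicit threshold depending only on a lower curvature bound. For the extrinsic curvature of surfaces in $3$-manifolds we obtain the optimal threshold. The count is then zero, and we show that existence can indeed fail: there are metrics on $S^3$, arbitrarily close to the round one, with no complete surface of large constant extrinsic curvature.

**Key Words:** Degree Theory, Convexity, Special Lagrangian Curvature, Extrinsic Curvature, Ricci Curvature.

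**AMS Subject Classification:** 53C42 (53C21, 58D10, 35J60)

## 1 - Introduction.

**1.1 - General.** Let $(M,g)$ be a closed, connected, oriented riemannian manifold of dimension $d+1\geq 3$. An immersed hypersurface $e:\Sigma\to M$ with unit normal $N$ is *locally strictly convex* (LSC) when its shape operator $A=\nabla N$ is positive definite. We write $\lambda_1\leq\dots\leq\lambda_d$ for its principal curvatures and $H$ for their sum.

Fix $\theta\in[(d-1)\pi/2,d\pi/2[$. The *special lagrangian curvature* of $e$ is the positive function $K$ determined by
$$\sum_{i=1}^d\arctan(\lambda_i/K)=\theta.$$
When $d=2$ and $\theta=\pi/2$, $K^2=\det A$ is the extrinsic curvature. When $d=3$ and $\theta=\pi$, $K^2=\det A/H$.

Given a smooth function $f>0$ on $M$, we study LSC hyperspheres satisfying
$$K=f\circ e.\tag{1.1}$$
The degree theory of Rosenberg and Smith [14] assigns an *algebraic number* to the solutions of (1.1), provided that they satisfy a compactness property (c.f. Section 3.1). Our purpose is to establish this property using lower curvature bounds alone.

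**1.2 - Background.** The best previous results known to us are those of [14]. Theorems 1.3.3 and 3.5.4 of that paper give the count $-\chi(M)$ when $M$ is $1/4$-pinched. Its authors anticipate removing the pinching by means of a theory of non-prime immersions, although their diameter estimate also uses positive sectional curvature. For extrinsic curvature in $3$-manifolds, their Theorem 3.6.7, on which their Theorem 1.3.5 rests, gives the count $0$ provided that
$$f^2+\sigma>\frac1{f^2}\Big(\|Df\|^2+\tfrac12\|\mathrm{Ric}_0\|^2+4\|Df\|\,\|\mathrm{Ric}_0\|\Big).\tag{1.2}$$
Here $\sigma$ is the least sectional curvature at each point, and $\mathrm{Ric}_0$ is the trace-free Ricci tensor in their normalisation.

The obstacle to compactness was identified by Labourie [12] for surfaces and by Smith [18] in higher dimensions: solutions may collapse onto a geodesic. We require their dichotomy for varying $f$ and $g$, and we prove it in this form in Sections 2.1 and 2.2, where parallel hypersurfaces play the role of the rotation used by Yuan in [21]. Our contribution lies in excluding the collapse. For surfaces, which may wind infinitely often around the geodesic, we use the Gauss equation in place of the integral estimate behind (1.2).

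Under Ricci curvature bounds, we work instead with the region enclosed by the hypersurface, whose diameter we bound using its first Neumann eigenvalue and Cheng's comparison argument [4]. Manifolds with $\mathrm{Ric}\geq0$ and uniformly convex boundary were recently shown to be compact by Yan and Zhu [19], and Fujitani [8] bounded their diameter by a spectral argument. In our setting no uniform convexity is available, and the Ricci curvature may be negative.

Our calculation of the degree is a first order variant of that of [14] and [17], which is based on Ye's construction [20]. The use of Alexandrov embeddings follows Schneider's work on curves [15].

**1.3 - Applications.** An LSC hypersphere is *Alexandrov embedded* when it extends to an immersion of the closed ball with outward normal $N$. When $M$ has non-negative sectional curvature, every closed LSC hypersurface is of this type (c.f. [6]). In the $1/4$-pinched setting of [14], these are precisely the embedded hyperspheres counted there (c.f. [7]).

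We use the unnormalised Ricci tensor, and we denote
$$\sigma(p):=\min\{\mathrm{Ric}(X,X)-\sec(X,Y)\ |\ X,Y\in T_pM\text{ orthonormal}\},\qquad b(f):=(d-1)^2\min_Mf^2.$$
Thus $\sigma$ is at least $(d-1)$ times the least sectional curvature, with equality when $d=2$. We prove (c.f. Theorem 3.2.3)

**Theorem 1.3.1**

*Suppose that one of the following conditions holds over $M$:*
$$\text{(S)}\quad\sigma>-b(f),\qquad\qquad\text{(R)}\quad\mathrm{Ric}>-\frac{4\,b(f)}{d+4}.$$
*Then the set of Alexandrov embedded LSC hyperspheres satisfying (1.1) is compact, and its algebraic number is $-\chi(M)$. In particular, this set is non-empty if $\chi(M)\neq0$, and it has at least $|\chi(M)|$ elements when either $f$ or $g$ is generic.*

**Corollary 1.3.2**

*If $\mathrm{Ric}\geq0$, then these conclusions hold for every $f>0$. In particular, every closed, simply connected $4$-manifold with $\mathrm{Ric}\geq0$ contains, for every $r>0$, an Alexandrov embedded LSC hypersphere with $\det A=rH$.*

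This applies, for example, to $\mathbb{CP}^2$, $S^2\times S^2$ and Ricci-flat K3 surfaces, none of which admits a strictly $1/4$-pinched metric.

In three dimensions, we count all immersed spheres, and we replace the right-hand side of (1.2) by zero (c.f. Theorem 3.2.3).

**Theorem 1.3.3**

*If $M$ is $3$-dimensional and $f^2+\sigma>0$ at every point, then the set of LSC immersed spheres with $\det A=f^2\circ e$ is compact, and its algebraic number is $0$.*

This condition is optimal for properness. Indeed, in a closed hyperbolic $3$-manifold, the immersed geodesic spheres of radius $R$ have $\det A=\coth^2R$, which decreases to $-\sigma$ as their diameters tend to infinity.

It is natural to ask whether solutions exist even though their algebraic number vanishes. Section 1.1 of [17] records the conjecture that, under suitable conditions on its metric, $S^3$ contains at least two spheres of constant extrinsic curvature. Moreover, by [13], every closed manifold contains spheres of every sufficiently large constant *mean* curvature. We show (c.f. Theorem 3.4.1)

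**Theorem 1.3.4**

*Every $C^\infty$ neighbourhood of the round metric on $S^3$ contains a metric which, for all sufficiently large $k$, admits no complete immersed surface with $\det A=k$. For each such $k$, the same holds for all nearby metrics.*

We do not claim that the constant in (R) is optimal. Nor do we address the results of [14] for mean curvature, or for extrinsic curvature when $d\geq3$.

## 2 - Compactness.

**2.1 - Gauss lifts.** Throughout Section 2, $M$ need not be closed. We consider a complete metric $g$, a function $f>0$, and sequences $g_m\to g$ and $f_m\to f$, defined over an exhausting sequence of open sets and converging in $C^\infty_{\rm loc}$. For each $m$, $e_m:\Sigma_m\to M$ is a closed, connected LSC solution of (1.1) for $(g_m,f_m)$. We suppose that all the images lie in a fixed compact set, and we extract subsequences without comment.

**Lemma 2.1.1**

*Every LSC solution of (1.1) satisfies $\lambda_i(H-\lambda_i)\geq(d-1)^2f^2$ for all $i$.*

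**Proof:** The angles $\alpha_j:=\arctan(f/\lambda_j)$ have sum $d\pi/2-\theta\leq\pi/2$. By superadditivity of the tangent and the Cauchy-Schwarz inequality,
$$\frac{\lambda_i}f\geq\tan\Big(\sum_{j\neq i}\alpha_j\Big)\geq\sum_{j\neq i}\frac f{\lambda_j}\geq\frac{(d-1)^2f}{H-\lambda_i}.\qquad\square$$

Furnish the unit tangent bundle $UM$ with the Sasaki metric. Its contact hyperplane at $v$ splits into horizontal and vertical parts as $v^\perp\oplus v^\perp$. Call a lagrangian subspace of this hyperplane *non-negative* when $\langle x,y\rangle\geq0$ for all its elements $(x,y)$. Such a subspace is spanned by vectors $(\cos\vartheta_i\,E_i,\ f\sin\vartheta_i\,E_i)$, where $(E_i)$ is orthonormal and $0\leq\vartheta_1\leq\dots\leq\vartheta_d\leq\pi/2$. We call the $\vartheta_i$ its *angles* and denote their sum by $\Theta$.

If the columns of $(U,V)$ form a basis of the subspace, then
$$\Theta=\arg\det(U+iV/f)\mod\pi.\tag{2.1}$$
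The endomorphism $E_i\mapsto\vartheta_iE_i$ is a branch of $\frac1{2i}\log\big((U+iV/f)(U-iV/f)^{-1}\big)$. It therefore extends smoothly, as does $\Theta$, to a neighbourhood of the set of non-negative subspaces.

A *generalised solution* is a legendrian immersion into $UM$ whose tangent spaces are non-negative with $\Theta=\theta$. The normal field of an LSC solution, called its *Gauss lift*, is an example, with $\lambda_i=f\tan\vartheta_i$.

**Lemma 2.1.2**

*For any points $x_m\in\Sigma_m$, the Gauss lifts $N_m$ subconverge to a complete, connected, pointed generalised solution $N:(\Sigma,x)\to UM$. That is, there are embeddings $\psi_m$ of an exhausting sequence of open subsets of $\Sigma$ into $\Sigma_m$ such that $\psi_m(x)=x_m$ and $N_m\circ\psi_m\to N$ in $C^\infty_{\rm loc}$.*

**Proof:** We suppress the index $m$, since all estimates are uniform. Let $\Phi_\delta$ be the geodesic flow. In parallel frames, it acts on contact hyperplanes by symplectic matrices of the form
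$$\begin{pmatrix}I+O(\delta^2)&\delta I+O(\delta^3)\\O(\delta)&I+O(\delta^2)\end{pmatrix}.$$
On a non-negative subspace, $|x+\delta y|^2\geq|x|^2+\delta^2|y|^2$. Thus, for small fixed $\delta>0$, the image of this subspace is the graph of a symmetric matrix $B$ with $|B|\leq C/\delta$. The parallel hypersurface $e^\delta:=\mathrm{Exp}(\delta N)$ is therefore immersed, its shape operator $B$ is bounded, and its metric is uniformly equivalent to that induced by $N$.

We now find the equation satisfied by $B$. Let $P_{jk}$ be the blocks of the inverse of the above matrix. The original subspace has basis $(U,V)=(P_{11}+P_{12}B,\ P_{21}+P_{22}B)$, so that
$$U+iV/f=T(Z+iB),\qquad T:=P_{22}/f-iP_{12},\qquad Z:=T^{-1}(P_{11}+iP_{21}/f)=fI+O(\delta).$$
The graph of $iZ$ is the image under $\Phi_\delta$ of the complex lagrangian subspace $\{x+iy/f=0\}$, and so $Z$ is symmetric. Write $Z=Z_1+iZ_2$ with $Z_1$ and $Z_2$ real, so that $Z_1>0$. By (2.1),
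$$\Theta=\mathrm{Tr}\arctan\big(Z_1^{-1/2}(B+Z_2)Z_1^{-1/2}\big)+\arg\det T,\qquad\arg\det T=O(\delta).\tag{2.2}$$
This holds exactly, and not just modulo $\pi$, because the set of non-negative subspaces is connected and both sides are $O(\delta)$ at the horizontal subspace. Observe that $Z$ and $T$ depend smoothly on the position and the normal of $e^\delta$, and on nothing else.

For small $\delta$, the trace in (2.2) exceeds $(d-2)\pi/2+\pi/4$. By Lemma 2.2 of [5] and its corollary, for large $\Lambda$, the function $-\exp(-\Lambda\,\mathrm{Tr}\arctan(\cdot))$ is concave and elliptic over the convex set of symmetric matrices satisfying this inequality. Over any compact subset, it agrees with a globally defined, concave, uniformly elliptic function, namely the infimum of its tangent affine functions at points of that subset.

Over balls of uniform radius, $e^\delta$ is a graph with bounded $C^2$ norm. The graph function thus solves a concave, uniformly elliptic equation with uniformly Lipschitz coefficients. The Evans-Krylov and Caffarelli estimates (Theorems 6.6 and 8.1 of [3]) yield interior $C^{2,\alpha}$ bounds, and the Schauder estimates then yield bounds of every order. By the Arzela-Ascoli theorem for immersed submanifolds [16], the parallel hypersurfaces subconverge to a complete, pointed hypersurface. The result follows upon applying $\Phi_{-\delta}$ to their normal fields. $\square$

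**2.2 - Tubes.** The *tube* of a unit speed geodesic $\gamma$ is its unit normal bundle $\tau:\mathbb R\times S^{d-1}\to UM$, parametrised by parallel transport. It carries the product metric, and its angles are $(0,\pi/2,\dots,\pi/2)$. From now on, $x_m$ is a point maximising $\lambda_d$ over $\Sigma_m$.

**Lemma 2.2.1**

*If $\lambda_d(x_m)\to\infty$, then $\theta=(d-1)\pi/2$ and the angles of $N$ at $x$ are $(0,\pi/2,\dots,\pi/2)$.*

**Proof:** We work at $x_m$ in a principal frame. Denote $\hat A:=A/f$ and $F^i:=f^2/(f^2+\lambda_i^2)$. Since $\mathrm{Tr}\arctan$ is concave over positive definite matrices, differentiating (1.1) yields
$$\sum_iF^i\hat A_{ii;d}=0,\qquad\sum_iF^i\hat A_{ii;dd}\geq0.$$
The quantities $F^i$, $F^i\lambda_i$ and $F^i\lambda_i^2$ are bounded, and $|f_{;dd}|\leq C(1+\lambda_d)$. It follows that $\sum_iF^iA_{ii;dd}\geq-C(1+\lambda_d)$.

By maximality and Simons' formula (Lemma 3.2.1 of [14]),
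$$0\geq A_{dd;ii}=A_{ii;dd}+(\lambda_d-\lambda_i)\lambda_d\lambda_i+O(1+\lambda_d).$$
Multiplying by $F^i$ and summing yields $\lambda_d^2\sum_iF^i\lambda_i\leq C(1+\lambda_d)$. Since $2F^i\lambda_i=f\sin2\vartheta_i$, every angle tends to $0$ or to $\pi/2$. Their sum lies in $[(d-1)\pi/2,d\pi/2[$, and the result follows. $\square$

**Lemma 2.2.2**

*If a generalised solution has angles $(0,\pi/2,\dots,\pi/2)$ at $x$, then it coincides near $x$ with a tube.*

**Proof:** Let $\gamma$ be the geodesic tangent to the direction of angle $0$. Choose Fermi coordinates $(t,y,z)\in\mathbb R\times\mathbb R^{d-1}\times\mathbb R$ about $\gamma$ with $N(x)=\partial_z$. Parametrise nearby unit vectors as the normals of the kernels of the covectors $dz-p\,dt-q\cdot dy$. The tube of $\gamma$ is $\{y=z=p=0\}$, and $N$ is tangent to it at $x$. Thus $N$ is locally parametrised by $(t,q)$. With $h:=z-q\cdot y$, the legendrian condition becomes
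$$p=h_t,\qquad y=-h_q,$$
and the $2$-jet of $h$ vanishes at the origin.

The condition $\Theta=\theta$ is a smooth second order equation for $h$, which is also satisfied by $0$. The Christoffel symbols vanish along $\gamma$, and so, by (2.1), the principal part of its linearisation at the origin is $-L_0$, where
$$L_0:=f^{-1}\partial_t^2+f\Delta_q$$
and $f$ is evaluated at $\gamma(0)$. Near the origin, $h$ therefore solves a homogeneous linear elliptic equation with smooth coefficients. By Aronszajn's theorem [2], a solution of such an equation which vanishes to infinite order at a point vanishes near that point. Thus, unless $h=0$ near the origin, its first non-zero Taylor term is a homogeneous polynomial $P$ of degree $n\geq3$ with $L_0P=0$.

Non-negativity, applied to a unit vector $(\dot t,\dot q)$, reads
$$0\leq-\dot p\,\dot t-\dot q\cdot\dot y+O(|y|+|z|)=-h_{tt}\dot t^2+D_q^2h(\dot q,\dot q)+O(|(t,q)|^{n-1}),$$
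where the error comes from the Christoffel symbols. Hence $P_{tt}\leq0$ and $D^2_qP(\dot q,\dot q)\geq0$ for all $\dot q$. These polynomials are annihilated by $L_0$ and vanish at the origin, so they vanish identically by the maximum principle. Thus $P$ is affine in each of $t$ and $q$, and has degree at most $2$. This is absurd. $\square$

**Lemma 2.2.3**

*One of the following holds.*

*(1) The shape operators of the $e_m$ are uniformly bounded, and $N$ is the Gauss lift of an LSC solution of (1.1).*

*(2) $\theta=(d-1)\pi/2$, and there are a tube $\tau$ and a riemannian covering $c$, from the universal cover of $\mathbb R\times S^{d-1}$ onto $\Sigma$, such that $N\circ c=\tau$. If the $\Sigma_m$ are simply connected, then $\Sigma$ is non-compact.*

**Proof:** If $\lambda_d(x_m)$ is bounded, then all the angles of $N$ are less than $\pi/2$. Since their sum is at least $(d-1)\pi/2$, they are also positive, and (1) holds.

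Otherwise, the closed set of points with angles $(0,\pi/2,\dots,\pi/2)$ is non-empty and open, by Lemmas 2.2.1 and 2.2.2. Thus $N$ is everywhere locally a tube. Since $\Sigma$ is complete and locally isometric to $\mathbb R\times S^{d-1}$, the local isometry at $x$ extends to a covering $c$. Two tubes which are tangent at a point coincide near that point, so $N\circ c=\tau$ everywhere.

Finally, if $\Sigma$ is compact, then it is diffeomorphic to $\Sigma_m$ for large $m$. Since its universal cover is non-compact, $\Sigma_m$ is then not simply connected. $\square$

**2.3 - Sectional curvature bounds.** In this section we suppose that
$$\sigma+(d-1)^2f^2>0\tag{2.3}$$
at every point. By the Gauss equation and Lemma 2.1.1, every unit vector $X$ tangent to a solution satisfies
$$\mathrm{Ric}^\Sigma(X,X)=\mathrm{Ric}(X,X)-\sec(X,N)+H\langle AX,X\rangle-|AX|^2\geq\sigma+(d-1)^2f^2.\tag{2.4}$$
For large $m$, the metrics $e_m^*g_m$ therefore have Ricci curvature at least some $\kappa_0>0$. By the Bonnet-Myers theorem, their universal covers have uniformly bounded diameter. In proving curvature bounds, we may thus suppose that each $\Sigma_m$ is simply connected.

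**Lemma 2.3.1**

*If $d\geq3$, then the second case of Lemma 2.2.3 does not occur.*

**Proof:** Suppose the contrary. A deck transformation of $c$ is an isometry of $\mathbb R\times S^{d-1}$ preserving $\tau$. It cannot reverse the first factor, since $\gamma'\neq0$, and it is trivial if it acts trivially on this factor. Since $\Sigma$ is non-compact, it follows that $\Sigma=\mathbb R\times S^{d-1}$.

Fix $T>0$. For large $m$, $\psi_m$ embeds $[-T,T]\times S^{d-1}$ into $\Sigma_m$, and $e_m\circ\psi_m$ is uniformly close to $\gamma(t)$. This map therefore lifts through the normal exponential map of $\gamma$. Let $t_m$ be the first Fermi coordinate of the lift. Then $t_m\to t$ uniformly, and $|dt_m|\leq2$ with respect to $e_m^*g_m$. Any path from the middle of this neck to its boundary thus has length at least $T/3$. Since $T$ is arbitrary, this contradicts the diameter bound. $\square$

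This argument fails for surfaces, where the limit may wind infinitely often around $\gamma$.

**Lemma 2.3.2**

*If $d=2$, then the second case of Lemma 2.2.3 does not occur.*

**Proof:** Suppose the contrary, so that $\lambda_1\lambda_2=k:=f_m^2\circ e_m$. Using $\psi_m\circ c$, pull everything back to $\mathbb R^2$. Here $t$ is arc length along $\gamma$, $s$ is the angle around $\gamma$, and the origin corresponds to $x_m$.

Denote $\rho:=1/\lambda_2$ and let $(E_1,E_2)$ be the principal frame. Since the limiting angles are distinct, $\rho$, $E_1$ and $E_2$ converge in $C^\infty_{\rm loc}$ to $0$, $\gamma'$ and $\partial_s\tau$ respectively. The forms
$$\zeta:=\langle de_m,E_1\rangle,\qquad\eta:=\langle\nabla N_m,E_2\rangle$$
therefore converge in $C^\infty_{\rm loc}$ to $dt$ and $ds$. Let $(X,Y)$ be the frame dual to $(\zeta,\eta)$. We have
$$de_m=\zeta E_1+\rho\eta E_2,\qquad\nabla N_m=k\rho\,\zeta E_1+\eta E_2.$$

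Denote $\omega:=\langle\nabla E_1,E_2\rangle=p\zeta+q\eta$ and $a_i:=\langle R(E_1,E_2)N_m,E_i\rangle$, where $R$ is the ambient curvature tensor. The structure equations and the Codazzi equations are
$$\begin{aligned}d\zeta&=\omega\wedge\rho\eta,&d(\rho\eta)&=\zeta\wedge\omega,\\ d(k\rho\zeta)-\omega\wedge\eta&=a_1\rho\,\zeta\wedge\eta,\qquad&d\eta+\omega\wedge k\rho\zeta&=a_2\rho\,\zeta\wedge\eta.\end{aligned}$$
Eliminating $d\zeta$ and $d\eta$ yields
$$(1-k\rho^2)p=-Y(k\rho)-a_1\rho,\qquad(1-k\rho^2)q=X\rho+a_2\rho^2.$$
The Gauss equation is $d\omega=-\kappa\rho\,\zeta\wedge\eta$, where $\kappa:=k+\sec(E_1,E_2)\geq\kappa_0$. Consequently, $u_m:=\rho/\rho(0)$ satisfies
$$d\left[\frac{(Xu_m+a_2\rho u_m)\,\eta-(Y(ku_m)+a_1u_m)\,\zeta}{1-k\rho^2}\right]+\kappa u_m\,\zeta\wedge\eta=0.$$

We view this as a linear elliptic equation for $u_m$ whose coefficients converge smoothly. By the choice of $x_m$, we have $u_m\geq u_m(0)=1$. By the Harnack inequality and the Schauder estimates, $(u_m)$ subconverges to a function $u\geq1$ over $\mathbb R^2$ satisfying
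$$Lu:=u_{tt}+\big((ku)_s+a_1u\big)_s+\kappa u=0.$$
The coefficients are now evaluated along the tube, and are therefore $2\pi$-periodic in $s$.

Define $v(t,s):=\inf_{j\in\mathbb Z}u(t,s+2\pi j)$. The minimum of finitely many solutions is a distributional supersolution, and so, by dominated convergence, $Lv\leq0$. Since $v$ is periodic and $v\geq1$, the function $V(t):=\int_0^{2\pi}v\,ds$ is positive and satisfies $V''\leq-2\pi\kappa_0$ in the distributional sense over the whole of $\mathbb R$. This is absurd. $\square$

**Theorem 2.3.3**

*If (2.3) holds, then, after reparametrisation, $(e_m)$ subconverges smoothly to a closed LSC solution of (1.1).*

**Remark:** For $\theta=(d-1)\pi/2$, this is sharp in every dimension. In a closed hyperbolic manifold, the hypersurface at distance $r$ from a closed geodesic has principal curvatures $\tanh r,\coth r,\dots,\coth r$. As $r\to0$ these are unbounded, whilst $\sigma+(d-1)^2K^2\to0$.

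**Proof:** By Lemmas 2.2.3, 2.3.1 and 2.3.2, the shape operators are uniformly bounded. The Gauss lifts thus have bounded diameter, so that $\Sigma$ is compact, and the result follows. $\square$

**2.4 - Ricci curvature bounds.** We first prove an estimate of Bonnet-Myers type. Recall that, in a compact manifold with strictly convex boundary, shortest paths are geodesics which meet the boundary at most at their end points. Observe also that, since $\lambda_1\leq H/d$,
$$\lambda_1(H-\lambda_1)\geq b\quad\Longrightarrow\quad H^2\geq\frac{d^2b}{d-1}.\tag{2.5}$$

**Lemma 2.4.1**

*Let $\Omega$ be a compact, connected $(d+1)$-manifold with $\mathrm{Ric}\geq-a$, where $a\geq0$. Suppose that its boundary is non-empty and strictly convex, with $\lambda_1(H-\lambda_1)\geq b>(1+d/4)a$. Then the diameter of $\Omega$ is bounded in terms of $d$, $a$ and $b$.*

**Proof:** Consider an inward normal geodesic from a boundary point, up to its cut distance $\ell$. Let $J$ be the volume density along it, with $J(0)=1$. The function $h:=-J'/J$ satisfies $h'\geq h^2/d-a$ and $h(0)=H$. By (2.5), $H^2>da$, and so $h\geq H$ throughout. Thus, for any Lipschitz function $v$, integration by parts yields
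$$0\leq\int_0^\ell(v'-\lambda_1v)^2J\leq\int_0^\ell(v')^2J+\lambda_1v(0)^2-\lambda_1(H-\lambda_1)\int_0^\ell v^2J.$$
Integrating over the boundary, we obtain
$$\int_\Omega|\nabla v|^2+\int_{\partial\Omega}\lambda_1v^2\geq b\int_\Omega v^2.\tag{2.6}$$

Let $\mu$ be the first non-zero Neumann eigenvalue of $\Omega$, with eigenfunction $u$. By the integrated Bochner formula and (2.6) applied to $v=|\nabla u|$,
$$\mu\int_\Omega|\nabla u|^2=\int_\Omega\big(|\nabla^2u|^2+\mathrm{Ric}(\nabla u,\nabla u)\big)+\int_{\partial\Omega}\langle A\nabla u,\nabla u\rangle\geq(b-a)\int_\Omega|\nabla u|^2.$$
Hence $\mu\geq b-a>da/4$.

We now bound $\mu$ from above, following [4]. Let $\Lambda(R)$ be the first Dirichlet eigenvalue of the ball of radius $R$ in the $(d+1)$-dimensional space form of curvature $-a/d$. Let $v(r)$ be its positive, decreasing eigenfunction, extended by zero. Along any minimising geodesic leaving an interior point of $\Omega$, the logarithmic derivative of the polar volume density $J$ is at most that of the model. Since $vv'\leq0$, integration by parts yields
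$$\int_0^\ell(v')^2J\leq\Lambda(R)\int_0^\ell v^2J,$$
where $\ell$ is now the least of $R$, the cut distance and the exit time. The function $v(r)$ on $\Omega$ thus has Rayleigh quotient at most $\Lambda(R)$.

If $\mathrm{Diam}(\Omega)>2R$, then there are two such functions with disjoint supports, so that $\mu\leq\Lambda(R)$. Since $\Lambda(R)\to da/4$ as $R\to\infty$, the result follows. $\square$

**Theorem 2.4.2**

*If $M$ is closed, if (R) holds, and if each $e_m$ is an Alexandrov embedded hypersphere, then, after reparametrisation, $(e_m)$ subconverges smoothly to an LSC solution of (1.1).*

**Proof:** Let $\Omega_m$ be an immersed ball bounded by $e_m$, furnished with the induced metric. By Lemmas 2.1.1 and 2.4.1, its diameter is uniformly bounded. Fix a small $\delta>0$. The Bishop-Gromov inequality holds in $\Omega_m$ by convexity, and so $\Omega_m$ is covered by a uniformly bounded number of balls of radius $\delta$.

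Attach the collar $\Sigma_m\times[0,3\delta]$ to $\Omega_m$ using the outward normal exponential map, which is an immersion by the proof of Lemma 2.1.2. The concentric balls of radius $2\delta$ cover $\Sigma_m\times[0,\delta]$ and do not meet the new boundary. They therefore have uniformly bounded volume, and so does $\Sigma_m\times[\delta/2,\delta]$. The metrics of the slices of this region are uniformly equivalent to that of the Gauss lift. The Gauss lifts thus have uniformly bounded volume.

It follows that the limit $\Sigma$ has finite volume. However, its parallel hypersurface is complete, lies in $M$, and has bounded shape operator, so its unit balls have volume bounded below. Hence $\Sigma$ is compact, and the first case of Lemma 2.2.3 holds. $\square$

## 3 - Applications.

**3.1 - Constructing the degree.** Henceforth $M$ is closed. A hypersphere $e$ is *prime* when the only diffeomorphism $\alpha$ with $e\circ\alpha=e$ is the identity.

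Let $\mathcal I$ be an open set of unparametrised, prime LSC hyperspheres, and let $\mathcal O$ be a convex, open set of smooth, positive functions. Let $\Pi$ be the projection from $\{([e],f)\in\mathcal I\times\mathcal O\ |\ K=f\circ e\}$ to $\mathcal O$. The *Jacobi operator* of a solution is the linearisation of $K-f\circ e$ under normal variations, and $f$ is *regular* when this operator is invertible at every solution. The *signature* of a solution is $(-1)^n$, where $n$ is the total algebraic multiplicity of the negative real eigenvalues of its Jacobi operator.

We use Theorem 2.9.3 of [14]: *if $\Pi$ is proper, then the regular functions are open and dense in $\mathcal O$, and the sum of the signatures of the solutions is the same for all of them.* This sum, $\mathrm{Deg}(\Pi)$, is the algebraic number. By Section 2.10 of [14], if properness persists as the metric varies, then any fixed $f$ is regular for generic $g$.

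**Lemma 3.1.1**

*Amongst LSC hyperspheres, Alexandrov embeddedness is an open and closed condition, also when the metric varies.*

**Proof:** Openness is clear. Let $e_m\to e$, where $e$ is LSC and each $e_m$ bounds an immersed ball $\Omega_m$. It suffices to bound from below the normal injectivity radius $r_m$ of $\partial\Omega_m$. Indeed, for large $m$, $e$ is then a normal graph inside an embedded two-sided collar of $\partial\Omega_m$, and therefore bounds an immersed ball.

Suppose that $r_m\to0$. Since focal distances are bounded below, $\Omega_m$ contains a geodesic of length $2r_m$ meeting the boundary orthogonally at both its end points, $p_m$ and $q_m$. Their limits satisfy $e(p)=e(q)$ and $N(p)=-N(q)$.

Fix $x\neq p$ in $S^d$ close to $p$. The shortest path in $\Omega_m$ from $q_m$ to $x$ is a short geodesic which leaves $q_m$ in an inward direction. In the limit, $e(x)=\mathrm{Exp}_{e(p)}(v)$ for some short vector $v$ with $\langle v,N(p)\rangle\geq0$. This contradicts strict convexity at $p$. $\square$

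**Lemma 3.1.2**

*If (S) or (R) holds, then every Alexandrov embedded LSC solution of (1.1) is prime.*

**Remark:** The second variation argument below is that of Frankel and Kasue (c.f. [9]).

**Proof:** In case (S), averaging over $Y$ in the definition of $\sigma$ yields $\mathrm{Ric}>-d\,b(f)/(d-1)$. This also holds in case (R). Thus, by (2.5) and Lemma 2.1.1, there exists $\kappa>0$ such that $\mathrm{Ric}\geq-d\kappa^2$ and $H>d\kappa$.

Let $E:\Omega\to M$ be an immersed ball bounded by $e$, and suppose that $e\circ\alpha=e$. By convexity, $N\circ\alpha=N$. Let $W$ be the connected component of $\{(x,y)\in\Omega\times\Omega\ |\ E(x)=E(y)\}$ which contains the graph $\Gamma$ of $\alpha$. It is compact and is locally identified with convex subsets of $M$, so it carries a path metric. Near $\Gamma$, both projections are local homeomorphisms onto $\Omega$. The set $\Gamma'$ of points of $W\setminus\Gamma$ having at least one component in $\partial\Omega$ is therefore compact.

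Suppose that $\Gamma'$ is non-empty. Take a shortest path from $\Gamma$ to $\Gamma'$, of length $\ell$. One of its projections is a geodesic of $\Omega$ with both end points on $\partial\Omega$ and with no other boundary points. Any nearby path of this type lifts to $W$, starting from $\Gamma$, until it meets $\Gamma'$. The geodesic therefore locally minimises length amongst such paths, and in particular is orthogonal to $\partial\Omega$ at both ends.

Now vary it along the fields $\phi E_i$, where the $E_i$ are parallel, orthonormal normal fields and $\phi(s):=\cosh(\kappa(s-\ell/2))/\cosh(\kappa\ell/2)$. The sum of the second variations is at most
$$2d\kappa\tanh(\kappa\ell/2)-2\min H<0,$$
which is absurd.

Both projections $W\to\Omega$ are thus covering maps, and hence homeomorphisms. It follows that $\alpha$ extends to a continuous map $\hat\alpha:\Omega\to\Omega$ with $E\circ\hat\alpha=E$. Its fixed set is non-empty by Brouwer's theorem, and is open because $E$ is locally injective. Hence $\hat\alpha=\mathrm{Id}$. $\square$

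We consider two settings.

(a) $\mathcal I$ consists of the prime, Alexandrov embedded LSC hyperspheres, and $\mathcal O$ of the positive functions satisfying (S) or (R).

(b) $d=2$, $\theta=\pi/2$, $\mathcal I$ consists of all LSC spheres, and $\mathcal O=\{f>0\ |\ f^2+\sigma>0\}$.

In both cases $\mathcal O$ is convex and open. In case (b), every element of $\mathcal I$ is prime. Indeed, if $e\circ\alpha=e$, then $\alpha$ preserves $N$, and hence the orientation of $S^2$. It therefore has a fixed point, and is the identity by local injectivity of $e$.

Theorems 2.3.3 and 2.4.2 and Lemmas 3.1.1 and 3.1.2 now yield

**Lemma 3.1.3**

*In both settings, $\Pi$ is proper, also when the metric varies.*

**3.2 - Calculating the degree.** Let $K_0:=\cot(\theta/d)$ be the curvature of the euclidean unit sphere. Fix $\phi\in C^\infty(M)$. For $t>0$ and $q\in M$, denote
$$f_t:=K_0\exp(\phi)/t,\qquad r:=t\exp(-\phi(q)).$$
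For small $t$, $f_t\in\mathcal O$. Given a function $w$ on the unit sphere of $T_qM$, let $S(t,q,w)$ be the hypersphere
$$\xi\mapsto\mathrm{Exp}_q\big(r(1+w(\xi))\xi\big).$$
Let $\Lambda:=\mathrm{Ker}(\Delta+d)$ be the space of linear functions on this unit sphere.

**Lemma 3.2.1**

*For small $t$, every LSC hypersphere with $K=f_t\circ e$ has the form $S(t,q,w)$ for a unique pair $(q,w)$ with $w$ small and orthogonal to $\Lambda$. Furthermore, $w\to0$ smoothly and uniformly as $t\to0$.*

**Proof:** Consider a sequence of solutions with $t\to0$. Take exponential coordinates about a point of each, and rescale lengths by $1/r$. By (2.4), the rescaled diameters are bounded. The rescaled data converge to the euclidean metric and the constant $K_0$. By Theorem 2.3.3, the solutions subconverge to a closed LSC hypersurface in $\mathbb R^{d+1}$ with $K=K_0$. This is embedded by Hadamard's theorem, and is thus a unit sphere by Alexandrov's reflection principle [1].

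For the unit sphere, moving the centre $q$ by $v$ changes the radial graph function, to first order, by $-\langle v,\xi\rangle$. This defines an isomorphism onto $\Lambda$, and the result follows by the implicit function theorem. $\square$

**Lemma 3.2.2**

*If $\phi$ is a Morse function and $t$ is small, then $f_t$ is regular, and its solutions correspond bijectively to the critical points of $\phi$. A critical point of index $j$ yields a solution of signature $(-1)^{d+j}$.*

**Proof:** Let $F(t,q,w)$ be the function $r(K-f_t)/K_0$ evaluated along $S(t,q,w)$. This defines a smooth map from $C^{2,\alpha}$ into $C^{0,\alpha}$, depending smoothly on $(t,q)$ up to $t=0$. Since the rescaled metric is euclidean up to $O(t^2)$,
$$F=-\tfrac1d(\Delta+d)w-r\langle\nabla\phi(q),\xi\rangle+O(t^2+t\|w\|+\|w\|^2).$$
By the implicit function theorem, there is a unique small $w(t,q)\in\Lambda^\perp$ for which $F\in\Lambda$, and $w(t,q)=O(t^2)$. For this choice of $w$,
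$$K-f_t=-K_0\langle V_t(q),\xi\rangle,\tag{3.1}$$
where the vector field $V_t$ converges to $\nabla\phi$ in $C^1$. By Lemma 3.2.1, solutions correspond to zeroes of $V_t$, and hence to critical points of $\phi$.

Let $q_t$ be such a zero, and let $L_t$ be $r^2/K_0$ times the Jacobi operator of the corresponding solution. Its coefficients converge smoothly to those of $-\frac1d(\Delta+d)$. This limit has kernel $\Lambda$ and a single negative eigenvalue, which is simple. The real eigenvalues of $L_t$ are uniformly bounded below by Gårding's inequality. Thus, by perturbation theory [10], $L_t$ has one simple real eigenvalue near $-1$, a cluster of $d+1$ eigenvalues near $0$, and no other non-positive real eigenvalue. Let $P_t$ be the spectral projection of the cluster. It converges to the orthogonal projection onto $\Lambda$.

Moving $q$ in the direction $v$ produces a variation of $S(t,q,w(t,q))$ with normal component $\psi_v=\langle v,\xi\rangle+O(t)$. Differentiating (3.1) at $q_t$ and applying $P_t$ yields
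$$L_tP_t\psi_v=-r^2P_t\langle\nabla_vV_t,\xi\rangle.$$
The isomorphism $v\mapsto P_t\psi_v$ therefore conjugates the restriction of $L_t$ to the image of $P_t$ to $-r^2(\mathrm{Hess}\,\phi+o(1))$. This is invertible, and its determinant has sign $(-1)^{d+1-j}$. Non-real eigenvalues occur in conjugate pairs, and so, taking into account the eigenvalue near $-1$, the signature is $(-1)^{d+j}$. $\square$

**Theorem 3.2.3**

*In both settings, $\mathrm{Deg}(\Pi)=-\chi(M)$.*

**Remark:** Theorems 1.3.1 and 1.3.3 follow from this result and Lemma 3.1.3. Existence holds for every $f\in\mathcal O$ when $\chi(M)\neq0$, because a function with no solutions is regular. Corollary 1.3.2 follows since $\chi\geq2$ for closed, simply connected $4$-manifolds.

**Proof:** By Lemma 3.2.2, the degree is $(-1)^d\chi(M)$. The result follows since $\chi(M)=0$ when $d$ is even. $\square$

**3.3 - An obstruction in three dimensions.** Now let $d=2$ and $\theta=\pi/2$, and suppose that $M$ carries a Killing field $X$. Let $G:=\mathrm{Ric}-\frac12\mathrm{Scal}\,g$ be the Einstein tensor, and define the function
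$$Q:=G^{ab}(\nabla_aG_{bc})X^c.$$
We will show that small spheres of constant extrinsic curvature can only concentrate at zeroes of $Q$. We start from an identity in the spirit of Kazdan and Warner [11].

**Lemma 3.3.1**

*If $\Sigma$ bounds a domain and $\det A$ is constant, then $\int_\Sigma G(N,N)\langle X,N\rangle=0$.*

**Proof:** Let $X^T$ be the tangential part of $X$. By the Codazzi and Killing equations,
$$\mathrm{div}_\Sigma\big((H\,\mathrm{Id}-A)X^T\big)=-G(N,X^T)-2\det A\,\langle X,N\rangle.$$
The fields $X$ and $GX$ are divergence-free, and so have zero flux through $\Sigma$. The first of these facts yields $\int_\Sigma G(N,X^T)=0$, and the second then yields the result. $\square$

Fix $q\in M$. Over the unit sphere of $T_qM$, define
$$x:=\langle X,\xi\rangle,\qquad p:=G(\xi,\xi),\qquad G':=\nabla_\xi G,\qquad c:=G'(\xi,\xi).$$
We denote averages over this sphere by $[\,\cdot\,]$, and we write $\equiv$ for equality up to $O(|\nabla\mathrm{Scal}(q)|)$.

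**Lemma 3.3.2**
$$[cx]=0,\qquad[c\,\xi]\equiv0,\qquad[x\,G'(\xi,G\xi)]=\frac Q{15},\qquad[pcx]\equiv\frac{4Q}{105},\qquad[x\,\nabla^3G(\xi,\xi,\xi,\xi,\xi)]\equiv\frac{20Q}{105}.$$

**Proof:** The average of a tensor of order $4$ (resp. $6$) evaluated on $\xi$ is the sum of its complete contractions divided by $15$ (resp. $105$). Denote $s:=\mathrm{Tr}\,G$. We have $\mathrm{div}\,G=0$ and $\nabla s\equiv0$, and $X$ annihilates $s$, $\Delta s$ and $|G|^2$. The first four formulae follow. In the third, exactly one contraction survives, and in the fourth, exactly four survive, each being equal to $Q$.

For the last formula, denote $C_{cd}:=\nabla^e\nabla_cG_{de}$. In an eigenframe of $G$, commuting derivatives shows that $C$ is diagonal, with $C_{ii}=\sum_j\sec_{ij}(G_i-G_j)$. Since $\sec_{12}=-G_3$, and likewise for the other planes,
$$C=3G^2-3sG+(s^2-|G|^2)g,\qquad(\mathrm{div}\,C)(X)\equiv3Q.$$
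Next, in three dimensions,
$$\langle R(\partial_d,\partial_a)\partial_f,\partial_e\rangle=P_{de}g_{af}+P_{af}g_{de}-P_{df}g_{ae}-P_{ae}g_{df},$$
where the Schouten tensor $P$ differs from $G$ by a multiple of $g$. In the commutator $[\nabla^d,\nabla^a]\nabla_aG_{de}$, the two Ricci terms cancel, and so
$$X^e\nabla^d\Delta G_{de}=(\mathrm{div}\,C)(X)+\langle R(\partial_d,\partial_a)\partial_f,X\rangle\nabla^aG^{df}\equiv3Q+Q.$$

We now group the fifteen contractions of $X$ with $\nabla_a\nabla_b\nabla_cG_{de}$ according to the index paired with $X$. The indices $a$ and $b$ contribute nothing. The index $c$ contributes $0+3Q+3Q$. Each of $d$ and $e$ contributes $0+3Q+4Q$. The total is $20Q$. $\square$

**Lemma 3.3.3**

*If $Q$ does not vanish at any critical point of $\mathrm{Scal}$, then, for all sufficiently large $k$, $M$ contains no complete immersed surface with $\det A=k$.*

**Proof:** Consider such a surface with $k=r^{-2}$ large. By (2.4), its universal cover is an LSC sphere. By Lemma 3.2.1 with $\phi=0$, this sphere is $S(r,q,w)$ for some small $w\in\Lambda^\perp$. It suffices to show that $\nabla\mathrm{Scal}(q)$ and $Q(q)$ are both $O(r)$.

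Denote $R_2:=\mathrm{Ric}(\xi,\xi)$ and $R_3:=(\nabla_\xi\mathrm{Ric})(\xi,\xi)$. The standard expansions for the geodesic sphere of radius $r$ are
$$\frac{d\mathrm{Area}}{r^2\,d\xi}=1-\frac{r^2}6R_2-\frac{r^3}{12}R_3+O(r^4),\qquad r\sqrt{\det A}=1-\frac{r^2}6R_2-\frac{r^3}8R_3+O(r^4).$$
Introducing $w$ changes the second expression by $-\frac12(\Delta+2)w+O(r^2\|w\|+\|w\|^2)$. The equation $\det A=r^{-2}$ therefore yields $w=O(r^2)$ in $C^{2,\alpha}$, and
$$(\Delta+2)w=-\frac{r^2}3R_2-\frac{r^3}4R_3+O(r^4).\tag{3.2}$$
Since $[R_3\,\xi]=\frac2{15}\nabla\mathrm{Scal}$, pairing (3.2) with $\xi$ gives $\nabla\mathrm{Scal}(q)=O(r)$. In particular, $R_3=c+O(r)$. Since $R_2-p$ is constant, (3.2) also gives
$$w=r^2\big(p/12+\text{const}\big)+O(r^3).\tag{3.3}$$

Let $I(w)$ be the integral of Lemma 3.3.1 over $S(r,q,w)$, divided by $4\pi r^2$. Then $0=I(w)=I(0)+DI(0)w+O(r^4)$.

Over the geodesic sphere, $\langle X,N\rangle=x$ exactly, since $X$ is Killing. Expand $G(N,N)$ along radial geodesics. The terms of $I(0)$ of orders $0$ and $2$ vanish by parity, and that of order $1$ is $r[cx]=0$. Thus, by Lemma 3.3.2,
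$$I(0)=r^3\Big(\tfrac16[x\nabla^3G]-\big(\tfrac16+\tfrac1{12}\big)[pcx]\Big)+O(r^4)=\frac{r^3Q}{45}+O(r^4).$$

We now compute $DI(0)w$ in a radially parallel frame. Up to $O(r^2\|w\|)$, the first variation of the area element is $2w$, that of the normal is $-\nabla w$, and that of the radius is $rw$. Along the geodesic sphere, the Einstein tensor is $G+rG'+O(r^2)$ and the Killing field is $X+r\nabla_\xi X+O(r^2)$, where $\nabla_\xi X$ is orthogonal to $\xi$. Hence
$$DI(0)w=\big[2pxw-\langle\nabla(px),\nabla w\rangle\big]+r\big[3cxw-2xG'(\xi,\nabla w)-c\langle X,\nabla w\rangle-p\langle\nabla_\xi X,\nabla w\rangle\big]+O(r^4).$$

The first average is $[px(\Delta+2)w]$. By (3.2) and parity, it equals $-r^3Q/105+O(r^4)$.

In the second average, substitute (3.3) and $\nabla p=2(G\xi-p\xi)$. The last term vanishes, since $\xi\mapsto\nabla_\xi X$ is a rotation field of the sphere. By Lemma 3.3.2, the others contribute
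$$\frac{r^3}{12}\Big(9[pcx]-4[xG'(\xi,G\xi)]\Big)+O(r^4)=\frac{2r^3Q}{315}+O(r^4).$$
Combining these relations yields
$$0=\Big(\frac1{45}-\frac1{105}+\frac2{315}\Big)r^3Q+O(r^4)=\frac2{105}r^3Q(q)+O(r^4),$$
so that $Q(q)=O(r)$, as desired. $\square$

**3.4 - Metrics without solutions.** It remains to realise the hypothesis of Lemma 3.3.3.

**Theorem 3.4.1**

*There is a smooth family $(g_\epsilon)$ of metrics on $S^3$, invariant under the Hopf action and with $g_0$ round, such that, for small $\epsilon\neq0$, $Q$ does not vanish at any critical point of $\mathrm{Scal}$.*

**Remark:** The first assertion of Theorem 1.3.4 now follows by Lemma 3.3.3, and the second by Theorem 2.3.3.

**Proof:** Let $X$ generate the Hopf action. Consider metrics $g=h+\ell^2\alpha^2$, where $h$ is a metric on $S^2$, $\ell$ is a positive function on $S^2$, and $\alpha$ is a connection form. Write $d\alpha=\beta\ell^{-3}d\mathrm{Area}_h$. Any function $\beta$ for which this form has integral $2\pi$ arises in this way. The round metric corresponds to $\ell=1$, $\beta=2$, and the metric $h_0$ of curvature $4$.

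Let $\kappa_h$ be the curvature of $h$ and let $J$ be its complex structure. By the standard Kaluza-Klein formulae,
$$\mathrm{Scal}=2\kappa_h-\frac{2\Delta\ell}\ell-\frac{\beta^2}{2\ell^4},\qquad GX=aX+Y,\qquad Y=\pm\frac1{2\ell}J\nabla\beta,\tag{3.4}$$
where $a$ is a function on $S^2$ and $Y$ is lifted horizontally. Furthermore, the horizontal block of $G$ differs from $-\mathrm{Hess}(\ell)/\ell$ by a multiple of $h$.

Let $y_1,y_2,y_3$ be the standard linear coordinates on $S^2$, and set
$$\ell:=1+\epsilon u_1,\qquad\beta:=c_\epsilon+\epsilon u_2,\qquad h:=\exp(2\epsilon u_3)h_0,$$
where
$$u_1:=y_1y_2,\qquad u_2:=y_3+y_1^2-y_2^2,\qquad u_3:=\tfrac1{16}(y_1^2-y_2^2-28y_1y_2).$$
The constant $c_\epsilon$ is fixed by the integral condition. Since each $u_i$ has mean zero, $c_\epsilon=2+O(\epsilon^2)$. The laplacian of $h_0$ acts on quadratic harmonics by $-24$, so that, by (3.4),
$$\mathrm{Scal}=6+\epsilon(32u_3+56u_1-2u_2)+O(\epsilon^2)=6-2\epsilon y_3+O(\epsilon^2).$$
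The data $(h,\ell,\beta)$ are invariant under the half-turn about the $y_3$-axis. Thus, for small $\epsilon\neq0$, the critical points of $\mathrm{Scal}$ are exactly the points of the fibres over the two poles.

By the same symmetry, $\nabla a$ and $Y$ vanish along these fibres. Since $\nabla X$ is antisymmetric, at these points we have
$$Q=\langle G,\nabla(GX)\rangle=\langle G,\nabla Y\rangle=\pm\frac{\epsilon^2}2\mathrm{Tr}\big(\mathrm{Hess}(u_1)\,J\,\mathrm{Hess}(u_2)\big).$$
At each pole, in the coordinates $(y_1,y_2)$, $\mathrm{Hess}(u_1)$ is off-diagonal and non-zero, whilst $\mathrm{Hess}(u_2)$ is diagonal with distinct entries. The trace is therefore non-zero, and this completes the proof. $\square$
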